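\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ori}{\operatorname{or}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Swiss-Cheese Algebras with Arbitrary Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe algebras over the homology of the little disks operad of an arbitrary conical stratification with an arbitrary tangential structure. Voronov's theorem on Swiss-cheese algebras is the case of a half-plane. When the strata are framed, we also find all natural operations on the mod $p$ homology of algebras over the operad, and all relations among them. They are generated by Cohen's operations on the strata and by the homology classes of the links. The two kinds are related by a Cartan formula involving the Steenrod operations of the links. An example shows that this second result fails without framings.
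\end{abstract}

\maketitle

\section*{Introduction}

Voronov \cite{vor} showed that an algebra over the homology of the Swiss-cheese operad consists of a Gerstenhaber algebra, attached to the interior of a half-plane, and an associative algebra over it, attached to the boundary. Theorems of this kind have been found one geometry at a time: for half-planes and half-spaces with a closed-to-open map \cite{hl,liv}, for a linear subspace of higher codimension \cite{idr}, for rotating disks \cite{get,sw}, and for the cone on a circle \cite{ks}. The operads themselves make sense for all stratified spaces \cite{aft}. Our first result, Theorem~\ref{main}, presents the homology operad for every conical stratification and every tangential structure, over any field.

In characteristic $p$ the homology operad sees only part of the structure on the homology of an algebra. For little disks, F.~Cohen \cite{clm} found the rest: power operations, the relations they satisfy, and a basis of the free algebra. Our second result, Theorem~\ref{power}, does the same for all framed stratifications at all primes. It is natural to hope that the framing can be dropped here too. Proposition~\ref{counter} shows that it cannot. We do not obtain a complete list of mod $p$ operations for unframed strata. Nor do we treat the chain level, where already Voronov's operad is not formal \cite{iv}.

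The proofs rest on earlier work on configuration spaces. The induction in Section~2 is the classical one of adding a point, cf.\ \cite{ct}. The handle induction in Section~4 follows B\"odigheimer, Cohen and Taylor \cite{bct}. They and Wu \cite{wu} computed the additive structure of the homology that occurs there; we need explicit generators and the exact relations. That this homology should be an enveloping algebra is suggested by Knudsen's work \cite{knu}. The operations given by cycles in a link are the descent operations of field theory \cite{bbb}. For the cone on a circle, related circle-equivariant operations were studied by Chen \cite{chen}.

\section{Systems of defects}

Let $d\ge 0$, and let $L$ be a compact metrizable space. The open cone on $L$ has a radial coordinate $\rho\in[0,\infty)$; it is a point if $L$ is empty. The \emph{cone ball} with \emph{link} $L$ is
\[
U=\{(v,\rho,l)\in\R^d\times\operatorname{cone}(L) \;|\; |v|^2+\rho^2<1\},
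\]
and its \emph{center} $o$ is the point $v=0$, $\rho=0$. A \emph{similarity} of $U$ is a map $(v,\rho,l)\mapsto(w+tv,t\rho,l)$ with $0<t\le 1-|w|$. The pairs $(w,t)$ form the unary part $D_d(1)$ of the little $d$-disks operad $D_d$. We write $s_t$ for $(0,t)$.

A \emph{system of defects} has a set of \emph{colors}. Each color $x$ has a cone ball $U_x$, with parameters $d(x)$ and $L_x$. The link $L_x$ is partitioned into finitely many subspaces $L_{yx}$, indexed by colors $y$ with $d(y)>d(x)$. Each $L_{yx}$ is the interior of a compact smooth manifold of dimension $d(y)-d(x)-1$. The \emph{strata} of $U_x$ are the manifolds
\[
M_{xx}=\{\rho=0\},\qquad M_{yx}=\{\rho>0,\ l\in L_{yx}\},
\]
so that $\dim M_{yx}=d(y)$. Finally, the colors are the objects of a topological category with morphism spaces $E(y,x)$. This category acts, not necessarily faithfully, by open embeddings $U_y\to U_x$ that take each $M_{zy}$ diffeomorphically onto an open subset of $M_{zx}$. The action and its derivatives along strata are continuous. Let $G_y\subset E(y,y)$ be the stabilizer of the center. We require two things.
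\begin{enumerate}
\item[(D1)] The action of $D_{d(x)}(1)$ by similarities is lifted to a continuous homomorphism $D_{d(x)}(1)\to E(x,x)$.
\item[(D2)] The \emph{center map} $E(y,x)\to M_{yx}$, $e\mapsto e(o)$, is a surjective Serre fibration. For every $e$, the map $g\mapsto eg$ is a weak equivalence from $G_y$ to the fiber through $e$.
\end{enumerate}
In particular $G_y\simeq E(y,y)$ is a grouplike monoid. The system is \emph{framed} if $G_y$ is weakly contractible whenever $d(y)\ge1$. The \emph{operad of the system} is the colored operad $\PP$ in which $\PP(y_1,\dots,y_r;x)$, $r\ge0$, is the space of tuples $e_i\in E(y_i,x)$ with pairwise disjoint images. By (D1), $D_{d(x)}$ maps to its part of color $x$. Here are three families of examples.

\emph{Linear stratifications.} Take as colors the faces of a polyhedral cone, or the intersections of a finite arrangement of linear subspaces. Let $U_x$ be the unit ball in the tangent cone along $x$, and let $E(y,x)$ consist of the maps $v\mapsto w+tv$, $t>0$, that preserve strata. This system is framed. A half-plane gives the Swiss-cheese operad, with its units and closed-to-open operations included. Other choices give corners, flags and the operads of \cite{idr}.

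\emph{Whitney stratified spaces.} Take the connected strata as colors and a conical chart $U_x$ for each. Let $E(y,x)$ consist of all open embeddings that preserve strata and are diffeomorphisms along them. Condition (D2) holds for two reasons: compactly supported isotopies of a chart move its center, and the $s_t$ shrink a compact family of embeddings with a common center into the image of any one of them.

\emph{Cones on manifolds.} Let $L$ be a closed manifold, $d\ge0$ and $n=\dim L+d+1$. Let $G\to O(n)$ be a homomorphism of topological groups, and let $Z\to L$ be a principal $G$-bundle with an isomorphism $Z\times_G\R^n\cong\R^{d+1}\oplus TL$. There are two colors: $y$, with $d(y)=n$ and empty link, and $x$, with $d(x)=d$ and link $L$. Put $E(y,y)=D_n(1)\rtimes G$ and $E(x,x)=D_d(1)$. A point of $E(y,x)$ consists of a smooth embedding $e\colon U_y\to M_{yx}$, a section of $e^*Z$, positive constants rescaling $\R^n$ and $\R^{d+1}$, and a homotopy of frame fields from $de$ to the rescaled field given by the section. Then $E(y,x)\simeq Z$. The system is framed if $G$ is trivial.

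\section{Configurations of centers}

Homology has coefficients in a field $k$. The spaces $K(y,x)=H_*(E(y,x))$ are the morphisms of a linear category. Each is a coalgebra, with counit $\epsilon$ and coproduct $c\mapsto\sum c'\otimes c''$. Each $K(y,y)=H_*(G_y)$ is a Hopf algebra.

Let $\FF(y_1,\dots,y_r;x)$ be the space of tuples $e_i\in E(y_i,x)$ with \emph{distinct centers}. On a compact family, replacing every $e_i$ by $e_is_t$ with $t$ small makes the images disjoint. Hence $\PP\subset\FF$ is an equivariant weak equivalence. In the homology of $\FF$, the composition $(e_1,\dots,e_r)\circ_i(f_1,\dots,f_q)$ is represented by
\begin{equation}\label{comp}
(e_1,\dots,e_is_tf_1,\dots,e_is_tf_q,\dots,e_r),\qquad t\text{ small}.
\end{equation}
Different strata are disjoint. So $\FF(y_1,\dots,y_r;x)$ is the product, over the colors $y$, of spaces $\FF_j(y,x)=\FF(y,\dots,y;x)$, where $j$ is the number of inputs of color $y$.

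For $0\le\tau<1$ let $\sigma_\tau$ be the similarity $(\tau b,1-\tau)$ of $U_x$. Here $b$ is the first unit vector if $d(x)\ge1$, and $b=0$ if $d(x)=0$. The \emph{product} of two classes $u,\tilde u$ is represented by $(u,\sigma_\tau\tilde u)$ with $\tau$ close to $1$. If $d(x)\ge1$, this is the usual product coming from $D_{d(x)}$. If $d(x)=0$, we use it only when $u$ has no input of color $x$. Such a class acts on the color $x$ by the \emph{operator} $u\times[\id]$, and the product of classes is the composition of operators. When $u$ and $\tilde u$ have no input color in common, we may let $\tau$ return to $0$, and the product is the cross product.

Let $n=d(y)\ge1$. The homology of $D_n(2)\simeq S^{n-1}$ has a basis consisting of the product $\mu$ and the \emph{bracket} $\lambda$ of degree $n-1$. For $n=1$ the bracket is the commutator. We write operations with variables, as in $ab$, $[a,b]$ and $c(a)$. For $w\in M_{yy}$ let $\kappa_w$ be the similarity $(w,1-|w|)$ of $U_y$.

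\begin{prop}\label{points}
Let $n=d(y)\ge1$, $r\ge1$ and $\FF_r=\FF_r(y,x)$. There is a bijection
\[
H_*(\FF_{r-1})\otimes K(y,x)\ \oplus\ \bigoplus_{i=1}^{r-1}H_*(\FF_{r-1})\otimes K(y,y)\longrightarrow H_*(\FF_r).
\]
It sends $u\otimes c$ to $u(a_1,\dots,a_{r-1})\,c(a_r)$, and it sends $u\otimes g$ in the $i$th summand to $u(a_1,\dots,[a_i,g(a_r)],\dots,a_{r-1})$.
\end{prop}

\begin{proof}
Write $E=E(y,x)$ and $Y=\FF_{r-1}\times E$. The complement of $\FF_r$ in $Y$ is the disjoint union of the closed sets $Z_i$ on which the $i$th center equals the last one. Therefore $H_*(Y,\FF_r)=\bigoplus_iH_*(Y,Y\setminus Z_i)$.

Let $E^\circ=E(y,y)\setminus G_y$, and consider
\[
\FF_{r-1}\times(E(y,y),E^\circ)\to(Y,Y\setminus Z_i),\qquad(e,f)\mapsto(e,e_if).
\]
This is a map of pairs of Serre fibrations over $\FF_{r-1}$. By (D2), $f\mapsto e_if$ is a weak equivalence, over the base, onto the part of $E$ lying above the open ball $e_i(M_{yy})$. By excision the map is a homology isomorphism on fibers, and hence on total spaces. Likewise $(w,g)\mapsto\kappa_wg$ identifies $H_*(E(y,y),E^\circ)$ with $H_*(\R^n,\R^n\setminus0)\otimes K(y,y)$. Thus
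\begin{equation}\label{thom}
H_*(Y,\FF_r)\cong\bigoplus_{i<r}H_*(\FF_{r-1})\otimes K(y,y),
\end{equation}
with a shift of degree by $n$.

Replacing $f$ by $s_tf$ keeps a compact family away from the other $Z_j$. Then \eqref{comp} shows that the connecting map takes $u\otimes g$ to the substitution of $[a_i,g(a_r)]$ into $u$; we choose orientations so that the sign is right. The product $u\,c(a_r)$ maps to $u\times c\in H_*(Y)$, as one sees by letting $\tau$ return to $0$. So the long exact sequence of $(Y,\FF_r)$ splits in the stated way.
\end{proof}

Two further pieces of geometry enter the relations. Again let $n=d(y)\ge1$. The velocity field of $\sigma_\tau$ at $\tau=0$ has no zeros on $M_{yx}$. Pulling it back by $de$ at the center gives the \emph{Gauss map} $\gamma\colon E(y,x)\to S^{n-1}$. Define $\theta\colon K(y,x)\to K(y,x)$ by
\[
(\id,\gamma)_*c=c\otimes\mu+\theta c\otimes\lambda .
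\]
Thus $\theta$ is the cap product with a class of degree $n-1$.

Next suppose that $d(x)=0$. For $t$ small, the path from $(s_te,\tilde e)$ through $(e,\tilde e)$ to $(e,s_t\tilde e)$ has its ends in $\FF_2(y,x)$. Applied to $c\times\tilde c$, it gives a relative class. By \eqref{thom} with $r=2$, this is an element
\[
\iota(c,\tilde c)=\sum\iota_1\otimes\iota_2\in K(y,x)\otimes K(y,y)
\]
of degree $|c|+|\tilde c|+1-n$. Along the path the centers meet exactly when they lie over the same point of $L_{yx}$, and then they meet once and transversally. So $\iota$ is the \emph{intersection product}, that is, the Gysin map of the diagonal of $L_{yx}$, with its sign fixed by our construction. In a framed system $K(y,x)=H_*(L_{yx})$ for $y\ne x$, and $\iota$ is the ordinary intersection product of cycles in the link.

\section{Defect algebras}

An \emph{$e_n$-algebra} is a graded vector space with the following structure. For $n=0$ it has a vector $1$ of degree zero. For $n=1$ it is a unital associative algebra, and the bracket is the commutator. For $n\ge2$ it is a unital commutative algebra with a Poisson bracket of degree $n-1$. These are the algebras over $H_*(D_n)$ \cite{clm}. The theorem to be generalized is the following.

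\begin{thm}[Voronov \cite{vor}]\label{voronov}
Algebras over the homology of the Swiss-cheese operad are the pairs formed by an $e_2$-algebra $V_1$ and an associative, not necessarily unital, algebra $V_2$ over the commutative ring $V_1$.
\end{thm}

Given graded vector spaces $V_x$, put $R_x=V_x$ if $d(x)\ge1$ and $R_x=\End(V_x)$ if $d(x)=0$. For $d(x)\ge1$ let $\ori\colon K(x,x)\to k$ vanish in positive degrees and send a point to the sign of its Jacobian on $M_{xx}$. In the next theorem we omit the Koszul signs that come from permuting symbols.

\begin{thm}\label{main}
Let $\PP$ be the operad of any system of defects. An algebra over $H_*(\PP)$ is the same as the following data:
\begin{itemize}
\item an $e_{d(x)}$-algebra $V_x$ for each color $x$;
\item for $d(x)=0$, a $K(x,x)$-module structure on $V_x$ with $g1=\epsilon(g)1$;
\item for $d(y)\ge1$ and all $x$, a map $K(y,x)\otimes V_y\to R_x$, $c\otimes a\mapsto c(a)$;
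\end{itemize}
subject to the following relations. First,
\begin{gather}
\id(a)=a,\qquad c(1)=\epsilon(c)1,\qquad c(\tilde c(a))=(c\tilde c)(a),\label{r1}\\
\sum c'(a)\,c''(b)=c(ab)+(\theta c)([a,b]).\label{r2}
\end{gather}
If $d(x)\ge1$, then for $g\in K(x,x)$, $c\in K(y,x)$ with $y\ne x$, and $m,\tilde m\in V_x$,
\begin{equation}\label{r3}
g([m,\tilde m])=\sum\ori(g')\,[g''(m),g'''(\tilde m)],\qquad[c(a),m]=0.
\end{equation}
If $d(x)=0$, then for $g\in K(x,x)$, $c\in K(y,x)$, $\tilde c\in K(z,x)$ with $y,z\neq x$, and $m\in V_x$,
\begin{gather}
g\bigl(c(a)m\bigr)=\sum(g'c)(a)\,(g''m),\label{r4}\\
c(a)\tilde c(b)-\tilde c(b)c(a)=
\begin{cases}\sum\iota_1([a,\iota_2(b)])&\text{if }y=z,\\0&\text{if }y\ne z,\end{cases}\label{r5}
\end{gather}
where $\sum\iota_1\otimes\iota_2=\iota(c,\tilde c)$.
\end{thm}

\begin{df}
We call such a family $(V_x)$ a \emph{defect algebra}.
\end{df}

\begin{proof}
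1. We check that the relations hold in $H_*(\PP)$. Relations \eqref{r1} and \eqref{r4} follow at once from \eqref{comp}. The first case of \eqref{r5} is the boundary of the relative class that defines $\iota$. In the second case both products are the cross product.

The left side of \eqref{r2} is the image of $c$ under $e\mapsto(e,\sigma_\tau e)$. The two centers are distinct for all $\tau>0$, so on a compact family we may take $\tau$ small. The center of $\sigma_\tau e$ is then $e(w)$, where $w=w(e,\tau)$ has direction close to $\gamma(e)$. The paths $\tau\mapsto\sigma_\tau e$ and $\tau\mapsto e\kappa_{w(e,\tau)}$ both start at $e$ and have the same centers. By (D2) they are homotopic over $M_{yx}$. The left side is therefore represented by $(e,e\kappa_w)$. This is the operadic composite of $(\id,\gamma)_*c$, which is the right side.

For \eqref{r3}, let $d=d(x)$. The direction from the first center to the second gives a weak equivalence $\FF_2(x,x)\to S^{d-1}\times E(x,x)^2$. The composite of $g$ with the bracket is the image of $g\otimes\lambda$ under $(e,w)\mapsto(de(w)/|de(w)|,e,e)$. Since $\lambda$ has top degree, $g'$ acts on it as $\ori(g')$. This gives the first formula. Next, $\FF(y,x;x)=E(y,x)\times E(x,x)$, and the similarities form a contractible space. So the composition map $E(y,x)\times D_d(2)\to\FF(y,x;x)$ is homotopic to one that does not depend on the second factor. It therefore kills $c\otimes\lambda$.

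2. It remains to find a set of multilinear expressions that spans the operad of defect algebras and maps to a basis of $H_*(\PP)$. We work in the free defect algebra on variables $a_i$ of prescribed colors.

For $d(y)\ge1$ let $\Lambda_y$ be the span of the iterated brackets of the elements $g(a_i)$, where $a_i$ has color $y$ and $g\in K(y,y)$. By \eqref{r1} and \eqref{r3} it is stable under $K(y,y)$. Call $c(\ell)\in R_x$, with $\ell\in\Lambda_y$ and $c\in K(y,x)$, a \emph{factor of color $y$}. Consider the span of the products of factors. When $d(x)=0$, these products are applied to $1$ or to some $ga_i$ with $a_i$ of color $x$.

This span is closed under all operations. Indeed, by \eqref{r3} the bracket of two factors is a factor or zero. By the Leibniz rule, the bracket of two nonempty products is then a sum of products with fewer factors in total. An operation $c$ takes factors to factors by \eqref{r1}. So it takes products to sums of products, by \eqref{r2} and induction on the number of factors. Relation \eqref{r4} takes care of $K(x,x)$ when $d(x)=0$. Hence the span is the whole free algebra.

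Factors of different colors commute, by \eqref{r3} and \eqref{r5}. So we may sort each product by colors. Consider a multilinear product of factors of one color $y$ in the variables $a_1,\dots,a_r$. We claim that it is a combination of expressions of the two forms in Proposition~\ref{points}, with $u$ a product of factors in $a_1,\dots,a_{r-1}$.

Suppose first that the factor containing $a_r$ also contains other variables. By the Jacobi identity we may assume that $a_r$ occurs in a bracket $[g(a_i),\tilde g(a_r)]$. The map
\[
h\otimes\tilde h\mapsto\sum\ori(h')\,h''\otimes h'''\tilde h
\]
is a bijection of $K(y,y)^{\otimes2}$, since $K(y,y)$ has an antipode. By \eqref{r3} our bracket is thus a combination of the elements $h([a_i,\tilde h(a_r)])$, which gives the second form. Suppose instead that the factor is $c(a_r)$. Moving it to the right end gives the first form. The commutators that appear either vanish or are sums of single factors containing $a_r$ and other variables, and these have just been treated. This proves the claim.

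Choose bases of the spaces $K(y,x)$. By induction on $r$, the products of color $y$ are spanned by expressions that Proposition~\ref{points} sends to a basis of $H_*(\FF_r(y,x))$. The product over different colors is the cross product. So the K\"unneth formula completes the proof.
\end{proof}

\begin{rem}
For a half-plane, $K(y,x)$ has one generator $f$. The relations say that $f$ is a unital ring homomorphism from $V_1$ to the center of $V_2$. Voronov keeps only those operations with open output that have an open input. The basis just found shows that they are generated by the operations of $V_1$, the product of $V_2$ and the action $f(a)m$. Conversely, the algebra $V_2$ of Theorem~\ref{voronov} is an ideal in the unital $V_1$-algebra $V_1\oplus V_2$. So Theorem~\ref{voronov} follows.
\end{rem}

\section{Configurations with labels}

From now on $k=\Fp$. For a graded vector space $V$, let $T_n(V)$ be the homology of the free algebra on $V$ over the chain operad $C_*(D_n)$. It is graded by \emph{weight}, the number of generators. The functor $T_n$ is a monad, and we call its algebras \emph{Cohen $n$-algebras}. Cohen \cite[Part III]{clm} presented them by operations and relations.

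A Cohen $n$-algebra is an $e_n$-algebra with operations $Q^s$ and $\beta Q^s$ of weight $p$. For odd $p$, the operation $Q^s$ raises degree by $2s(p-1)$, and its \emph{index} on $a$ is $2s-|a|$. The symbol $\beta Q^s$ denotes a single operation of degree one less. For $p=2$, the operation $Q^s$ raises degree by $s$, its index is $s-|a|$, and everything involving $\beta$ is to be omitted. We write $\beta^\varepsilon Q_i$, $\varepsilon\in\{0,1\}$, for the operation of index $i$. It is defined for $i\le n-1$, the top operations being Cohen's $\xi$ and $\zeta$. One has
\[
Q_0a=a^p,\qquad\beta^\varepsilon Q_ia=0\quad\text{for }i<\varepsilon .
\]
We use these formulas to define the operations of index $i\le0$ in any associative algebra.

Fix a basis of $V$ and $n\ge1$. Cohen's \emph{basic brackets} form a basis of the Lie algebra generated by $V$ in $T_n(V)$. On one generator $a$, they are $a$ and, for odd $p$, possibly $[a,a]$. For $0\le q\le n-1$ let $\WW_q$ be the set of words
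\[
\beta^{\varepsilon_1}Q_{i_1}\cdots\beta^{\varepsilon_m}Q_{i_m}\ell,\qquad
q\le i_1-\varepsilon_1,\quad i_j\le i_{j+1}-\varepsilon_{j+1},\quad i_m\le n-1,
\]
where $m\ge0$ and $\ell$ is a basic bracket. Let $W_q$ be its span. A \emph{restricted monomial} in an ordered set of homogeneous elements is an ordered monomial whose exponents are less than $p$, and are at most $1$ on elements of odd degree. We use Cohen's results in the following form, in which $p$th powers are counted among the words.

\begin{thm}[F.~Cohen {\cite[III, \S\S1--3]{clm}}]\label{cohen}
\textup{(a)} The restricted monomials in $\WW_0$ form a basis of $T_n(V)$.

\textup{(b)} In the homology of a connected $D_n$-space, the bracket and the operations $\beta^\varepsilon Q^s$ preserve primitive elements. In a $D_\infty$-space the latter are the usual Dyer--Lashof operations.

\textup{(c)} If $V=\tilde H_*(X)$ with $X$ connected, then $T_n(V)=H_*(\Omega^n\Sigma^nX)$. Up to sign, the homology suspension commutes with the bracket and with the $\beta^\varepsilon Q^s$. Hence its $q$th iterate takes $\WW_q$, up to signs, bijectively to the set $\WW_0$ of $T_{n-q}(\Sigma^qV)$.
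\end{thm}

Cohen works with spaces, but this is no restriction. Shifting a generator by a multiple of $4$ merely shifts the homogeneous parts of a free algebra, and it preserves the operations of each index. So a statement about free algebras may be checked when $V=\tilde H_*(X)$ for a finite wedge $X$ of spheres of dimension at least $2$. Fix such an $X$.

Let $N$ be a compact smooth $(n-1)$-manifold, possibly with boundary, with a framing of $N\times I$. Let $C(N\times I)$ be the space of finite configurations in $N\times I$ with labels in $X$, where a point disappears if its label is the base point. Stacking along $I$ makes
\[
A(N)=H_*(C(N\times I))
\]
a connected Hopf algebra. The framing lets us place a configuration in $\R^n$ in a small ball near a given point of $N$. This defines a map $N\times C(\R^n)\to C(N\times I)$, and so classes $c(w)\in A(N)$ for $c\in H_*(N)$ and $w\in H_*(C(\R^n))=T_n(V)$. The map sends $N\times\{\emptyset\}$ to the base point. Hence $c(w)$ is primitive if $w$ is.

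\begin{prop}\label{labels}
The map $c\otimes w\mapsto c(w)$ is an isomorphism from
\[
\g(N)=\bigoplus_qH_q(N)\otimes W_q
\]
to the primitive elements of $A(N)$. The restricted monomials in any ordered homogeneous basis of $\g(N)$ form a basis of $A(N)$.
\end{prop}

\begin{proof}
We use two facts about a connected Hopf algebra over $\Fp$ \cite[\S6]{mm}. Restricted monomials in linearly independent primitives are linearly independent. The subalgebra generated by a restricted Lie algebra of primitives is spanned by the restricted monomials in a basis of it. Let $h(N)$ be the Poincar\'e series of the restricted monomials in a basis of $\g(N)$. By the first fact it suffices to prove:
\[
(*)\qquad\g(N)\to A(N)\text{ is injective, and }A(N)\text{ has Poincar\'e series }h(N).
\]
For $n=1$ this is Theorem~\ref{cohen}(a), applied to each point of $N$. Let $n\ge2$.

For a compact submanifold $N_0\subset N$ of codimension zero there is a quasifibration \cite{mcd,bod}
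\[
C(N_0\times I)\to C(N\times I)\to C(N,N_0),
\]
where in the base the points in $N_0\times I$ disappear. The base is simply connected and the maps commute with stacking, so the Serre spectral sequence is multiplicative. Consequently it collapses if the first map is injective in homology or if the second is surjective. In either case both properties hold.

Statement $(*)$ is true for the empty manifold. Assume it for $N$, and let $N'$ be obtained by attaching a handle $\DD^q\times\DD^{n-1-q}$. The boundary map $H_q(N',N)\to H_{q-1}(N)$ is either zero or injective.

1. Suppose that it is zero. Then $H_*(N')=H_*(N)\oplus\Fp c$, where $c$ maps to the class of the handle. Scanning \cite{mcd,bod} identifies $C(N',N)$ with $\Omega^{n-q}\Sigma^nX$. Over the handle, the framing can be deformed to a coordinate framing. The composite $N'\times C(\R^n)\to C(N',N)$ is then homotopic to the map that collapses $N$ and moves a configuration across the handle. Up to sign, this is the evaluation
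\[
S^q\wedge\Omega^n\Sigma^nX\to\Omega^{n-q}\Sigma^nX .
\]
So $c(w)$ maps to the $q$-fold suspension of $w$, up to sign. By Theorem~\ref{cohen}, the restricted monomials in the $c(w)$, $w\in\WW_q$, map to a basis of $H_*(C(N',N))$. Hence the spectral sequence collapses, $A(N)\to A(N')$ is injective, and $A(N')$ has series $h(N')$. Moreover $\g(N)$ injects into $A(N')$ and vanishes in the base, while $c\otimes W_q$ injects into the homology of the base. This proves $(*)$ for $N'$.

2. Suppose that it is injective. Let $S\cong S^{q-1}\times\DD^{n-q}$ be a collar in $N$ of the attaching region. Let $D\cong\DD^{n-1}$ be the union of $S$ and the handle. Both $S$ and $D$ are built by attachments of the first kind, so they satisfy $(*)$. By assumption $H_*(S)\to H_*(N)$ is injective. So $\g(S)\to\g(N)$ is injective, and therefore so is $A(S)\to A(N)$.

Thus $A(N)$ surjects onto the homology of $C(N,S)=C(N',D)$, and this homology has series $h(N)/h(S)$. The surjection factors through $A(N')$. Hence the spectral sequence of the pair $(N',D)$ collapses too. It follows that $A(N')$ has series
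\[
h(D)\,h(N)/h(S)=h(N'),
\]
and that it is generated by the images of $\g(N)$ and $\g(D)$.

The image of $\g(N)$ is a restricted Lie algebra, because $\g(N)$ consists of all the primitives of $A(N)$. It equals the image of $\g(N')$, because $H_*(N)\to H_*(N')$ is onto. In particular it contains the image of $\g(D)$. So $A(N')$ is spanned by the restricted monomials in a basis of the image of $\g(N')$. Since its series is $h(N')$, the map $\g(N')\to A(N')$ must be injective.
\end{proof}

\section{Power operations}

For a family $V=(V_x)$ of graded vector spaces, let $T(V)$ be the homology of the free $C_*(\PP)$-algebra on $V$. The homology of any $C_*(\PP)$-algebra, and so of any $\PP$-space, is an algebra over the monad $T$. By Yoneda's lemma, the elements of the $T(V)$ are exactly the natural operations on the homology of $C_*(\PP)$-algebras. To describe $T$-algebras is thus to list all operations and all identities among them. Over the rationals, $T(V)$ would be the free $H_*(\PP)$-algebra, and Theorem~\ref{main} would be the whole answer.

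Let the system be framed, let $y\ne x$, and put $n=d(y)$, $d=d(x)$ and $L=L_{yx}$. A section of the center map gives a framing of $M_{yx}$, so $L$ is stably parallelizable. Let $P^j_*$ be the operation on $H_*(L)$ dual to the Steenrod power $P^j$, or to $Sq^j$ if $p=2$. Define $\chi_j$ by $\sum_j\chi_j=(\sum_jP^j_*)^{-1}$, where $\chi_j$ has the degree of $P^j_*$.

The fundamental class of $L$, relative to the boundary of its compactification, is stably spherical. By the Cartan formula, $\chi_j$ is therefore Poincar\'e dual to $P^j$. It follows that
\begin{equation}\label{unstable}
\chi_jc=0\quad\text{if }2j>n-d-1-|c|\qquad(j>n-d-1-|c|\text{ for }p=2).
\end{equation}

\begin{thm}\label{power}
For a framed system of defects, a $T$-algebra is the same as a defect algebra in which each $V_x$ with $d(x)\ge1$ is extended to a Cohen $d(x)$-algebra, subject to the following relations. For $y\ne x$, $c\in H_*(L_{yx})$ and $a\in V_y$,
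\begin{align}
Q^s(c(a))&=\sum_j(\chi_jc)(Q^{s+j}a),\label{c1}\\
\beta Q^s(c(a))&=\sum_j\Bigl((\beta\chi_jc)(Q^{s+j}a)+(-1)^{|c|}(\chi_jc)(\beta Q^{s+j}a)\Bigr)\label{c2}
\end{align}
in $R_x$, whenever the index of $Q^s$ on $c(a)$ is at most $\max(d(x)-1,0)$.

The free algebra is
\begin{equation}\label{free}
T(V)_x\cong\Bigl(\bigotimes_{y\ne x}A_y\Bigr)\otimes B_x .
\end{equation}
Here $B_x=T_{d(x)}(V_x)$ if $d(x)\ge1$, and $B_x=\Fp\oplus(K(x,x)\otimes V_x)$ if $d(x)=0$. The algebra $A_y$ has as a basis the restricted monomials in the elements $c(w)$, where $c$ runs through a basis of $H_q(L_{yx})$, $q\ge0$, and $w$ runs through $\WW_q\subset T_{d(y)}(V_y)$.
\end{thm}

By \eqref{unstable}, the terms with $\chi_jc\ne0$ involve only operations of index at most $n-1$ on $a$. So the right sides are defined. Negative indices on the left are allowed, and we will need the resulting relations.

\begin{proof}
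1. \emph{The free algebra.} Let $A_y$ be the homology of
\[
\bigoplus_rC_*(\FF_r(y,x))\otimes_{\Sigma_r}V_y^{\otimes r}.
\]
The homotopies of Section~2 are equivariant, so multiplication gives the isomorphism \eqref{free}. By (D2) and the framing hypothesis, $\FF_r(y,x)$ is equivariantly weakly equivalent to the space of $r$ distinct points in $M_{yx}$. This manifold is the interior of $N\times I$, where $N=\bar L\times\DD^d$, $\bar L$ is the compactification of $L$, and $I$ is the direction in which products are formed.

For $V_y=\tilde H_*(X)$, choose cycles representing $V_y$. They give a map from the complex above to the chains of $C(N\times I)$. It is a quasi-isomorphism, as one sees by filtering by the number of points. It respects products and the classes $c(w)$. So $A_y=A(N)$, and Proposition~\ref{labels} gives the stated basis.

2. \emph{The relations hold.} It suffices to take $X$ to be a sphere, with fundamental class $a$. Let $\Delta\in A_y$ be the difference of the two sides of \eqref{c1} or \eqref{c2}. The right side is primitive by Theorem~\ref{cohen}(b). The left side is zero, or the $p$th power of a primitive, or an operation of the $D_d$-space $C(M_{yx})$ applied to a primitive. So $\Delta$ is primitive of weight $p$. By Proposition~\ref{labels} it is a linear combination of the elements
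\begin{equation}\label{prim}
\tilde c(\beta^\varepsilon Q_ia),\qquad|\tilde c|+\varepsilon\le i\le n-1,
\end{equation}
with $\tilde c$ in a basis of $H_*(L)$.

The equivariant projection $\FF_p(y,x)\to L^p$ induces a map $\pi$ from the weight $p$ part of $A_y$ to the homology of the extended power $(L_+\wedge X)^{\wedge p}_{h\Sigma_p}$. The diagonal of $L$ gives a map
\[
\delta\colon L_+\wedge X^{\wedge p}_{h\Sigma_p}\to(L_+\wedge X)^{\wedge p}_{h\Sigma_p}.
\]
Similarities do not change the coordinate in $L$. The configurations that define $c(w)$ are small, so their coordinates in $L$ can be deformed to the diagonal. Hence
\[
\pi\bigl(\beta^\varepsilon Q^s(c(a))\bigr)=\beta^\varepsilon Q^s(c\otimes a),\qquad
\pi\bigl(c(\beta^\varepsilon Q^sa)\bigr)=\delta_*(c\otimes\beta^\varepsilon Q^sa).
\]
May's formula \cite[II, \S1]{clm} states that
\begin{equation}\label{may}
\delta_*(c\otimes Q^sa)=\sum_jQ^{s+j}(P^j_*c\otimes a).
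\end{equation}
(It is the external Cartan formula for a tensor product with the cochains of $L$, on whose cohomology $Q^{-j}$ acts as $P^j$.) Inverting \eqref{may} gives the image of \eqref{c1} under $\pi$. Applying the Bockstein to this identity gives the image of \eqref{c2}. So $\pi(\Delta)=0$.

On the other hand, use \eqref{may} and its Bockstein to compute $\pi$ on \eqref{prim}. The result is $\pm\beta^\varepsilon Q_{i-|\tilde c|}(\tilde c\otimes a)$, plus operations on classes $\hat c\otimes a$ with $|\hat c|<|\tilde c|$. Since $i-|\tilde c|\ge\varepsilon$, the leading terms are distinct members of the standard basis of the homology of the extended power. Thus $\pi$ is injective on the span of \eqref{prim}, and $\Delta=0$.

3. \emph{One link.} Let $\Phi(V)$ be the free object on $V$ for the structure in the statement. Step~2 gives a map of monads $\Phi\to T$. We must show that $\Phi(V)$ is spanned by the products that form the basis of $T(V)$ found in Step~1.

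Let $\bar B_x\subset\Phi(V)_x$ be the image of $B_x$, and form $R_x$ from $\Phi(V)_x$. For $y\ne x$ let $\bar A_y\subset R_x$ be the subalgebra generated by the $c(w)$ with $w\in\bar B_y$. Choose a basis of $H_*(L)$ whose elements of degree zero are points. We claim that $\bar A_y$ is spanned by the restricted monomials in the statement.

If $n=1$, then $L$ is finite. Each point acts as a homomorphism or an antihomomorphism by \eqref{r2}. Different points commute by \eqref{r5}. So the claim follows from Theorem~\ref{cohen}(a).

Let $n\ge2$. Filter $\bar A_y$ by giving $c(w)$ filtration $|c|$. Both $\theta$ and $\iota$ lower degree by $n-1>0$. So the associated graded algebra is graded commutative, and in it $c(ab)=\sum c'(a)c''(b)$. By Theorem~\ref{cohen}(a), it is generated by the $c(w)$ with $w\in\WW_0$.

Let $q=|c|$ and $w\in\WW_0\setminus\WW_q$. Then $w=\beta^\varepsilon Q_iw'$ with $i-q<\varepsilon$. Apply \eqref{c1} or \eqref{c2} to $c(w')$ in index $i-q$. The left side is zero. The right side is $\pm c(w)$ plus terms of lower filtration. So these generators vanish in the associated graded algebra.

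It remains to bound the exponents. For odd $p$, elements of odd degree square to zero in a graded commutative algebra. For the other generators, \eqref{c1} in index $0$ shows that $c(w)^p$ has filtration at most $q$. If $q>0$, it therefore vanishes in the associated graded algebra. If $q=0$, it equals the single generator $c(Q_0w)$. Hence restricted monomials span the associated graded algebra, and so they span $\bar A_y$.

4. \emph{All links.} The algebras $\bar A_y$ commute with one another, and they are central for the product and the bracket if $d(x)\ge1$. Let $\Psi_x$ be the span of $(\prod_{y\ne x}\bar A_y)\bar B_x$. It contains $V_x$. We show that $\Psi$ is closed under all operations.

For products and brackets this follows from centrality. For $K(x,x)$ with $d(x)=0$ it follows from \eqref{r4}. Next let $z=\tilde c(w)$ be one of the central generators of $\Psi_y$, and let $v\in\Psi_y$. Then $[z,v]=0$, so \eqref{r1} and \eqref{r2} give
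\[
c(zv)=\sum(c'\tilde c)(w)\,c''(v).
\]
By induction on the number of central factors, $c(\Psi_y)$ lies in the algebra generated by the $\bar A_{y'}\subset R_x$.

Finally let $d(x)\ge2$. The operations $\beta^\varepsilon Q^s$ preserve $\bar B_x$. They send each $c(w)$ into $\bar A_y$, by \eqref{c1} and \eqref{c2}. Now apply Theorem~\ref{cohen}(a) to two generators $z,v$ and count weights. An operation on $z+v$ is a polynomial in iterated brackets of $z$ and $v$ and in operations on $z$ and on $v$. The same is true for $zv$, except that operations on $[z,v]$ may also occur. These vanish when $z$ is central. So by induction the operations preserve $\Psi_x$.

Thus $\Psi=\Phi(V)$. By Step~3, it is spanned by elements that map to a basis of $T(V)$. Hence $\Phi\to T$ is an isomorphism.
\end{proof}

\begin{rem}
For the $n$-dimensional Swiss-cheese operad, $n\ge2$, the link is a point. The theorem says that the central map $f$ commutes with the operations of index at most $n-2$, and that there are no other relations. In particular, for Voronov's operad the classes $f(\xi a)$ and $f(\zeta a)$ are new central generators of the free algebra.

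For the cone on a circle, write $\mathcal L_a=[S^1](a)$ for the Lie derivative. Then \eqref{c1} and \eqref{c2} give $\mathcal L_{\xi a}=\mathcal L_a^p$ and $\mathcal L_{\zeta a}=0$.

For the cone on a closed stably parallelizable $(n-1)$-manifold $L$, scanning identifies $A_y$ with the Pontryagin ring $H_*(\Omega\operatorname{Map}(L,\Sigma^nX))$. Step~3 shows that this ring is presented by the generators $c(w)$, the relations $c(1)=\epsilon(c)1$, \eqref{r2} and \eqref{r5}, and the Cartan formulas of index at most zero.
\end{rem}

\section{Unframed strata}

Theorem~\ref{main} needs no framing. One might expect that, in general, only the relations in Theorem~\ref{power} need to be corrected. In fact the list of generators is already incomplete.

\begin{prop}\label{counter}
Let $p=2$. There is a system of defects with two colors for which $T$ is not generated by Cohen's operations and the operations of $H_*(\PP)$.
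\end{prop}

\begin{proof}
Take the cone on $L=\CP^2$, with $d=0$ and $n=5$. By Milnor \cite{mil}, there is a topological group $G$ and a principal $G$-bundle $Z\to L$ with $Z$ contractible, from which every principal bundle on $L$ is induced by a homomorphism. Use it in the third example of Section~1. Then $E=E(y,x)$ is weakly contractible. Also $G\simeq\Omega\CP^2\simeq S^1\times\Omega S^5$ has homology only in degrees congruent to $0$ or $1$ modulo $4$. Let $V$ have a single generator $a$, of color $y$ and degree $0$.

1. We have $T(V)_y=T_5(H_*(G)\otimes a)$. Its weight two part is spanned by the elements
\[
g(a)\tilde g(a),\qquad[g(a),\tilde g(a)],\qquad Q_i(g(a))\quad(i\le4).
\]
The first two kinds have degree congruent to $0$, $1$ or $2$ modulo $4$. The third has degree $2|g|+i$, which is at most $6$ or at least $8$. So this part vanishes in degree $7$. The space $K(y,x)$ is spanned by a point $c$, which acts multiplicatively by \eqref{r2}. Hence the listed operations produce only $c(T(V)_y)1$ in the color $x$. They produce no nonzero class of weight two and degree $7$.

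2. The weight two part of $T(V)_x$ is the equivariant homology $H^{\Sigma_2}_*(\FF_2(y,x))$. Write $M=M_{yx}$. The Thom isomorphism for the diagonal of $M$ gives an exact sequence
\[
H_8(B\Sigma_2)=H_8^{\Sigma_2}(E\times E)\to H_3^{\Sigma_2}(E\times_ME)\to H_7^{\Sigma_2}(\FF_2(y,x)).
\]
The Hopf bundle is induced from $Z$, so there is a map $E\to S^5$ over $\CP^2$. The ratio of two points in a Hopf fiber defines a map $E\times_ME\to S^1$. It is equivariant for inversion on $S^1$, and its homotopy fiber $\Omega S^5$ is $3$-connected. The homotopy quotient of $S^1$ by inversion is $B\Sigma_2\vee B\Sigma_2$. So the middle group has dimension two, while the left one has dimension one. Hence $T(V)_x$ contains a nonzero class of weight two and degree $7$.
\end{proof}

\end{document}
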